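\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\ap}{\langle a^{+}\rangle}
\newcommand{\am}{\langle a^{-}\rangle}

\title[Sub-Poissonian States of a Spatial Ecological Model]
{Sub-Poissonian States of a Spatial Ecological Model:
an Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite population in $\R^d$ with dispersal and competition (the
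Bolker--Pacala model) is considered. Kondratiev and Kozitsky proved
that, under a stability condition on the two kernels, the hierarchy for
its correlation functions has a unique global solution, which describes
a sub-Poissonian state at every moment of time. A short proof of this
theorem and of the accompanying bounds is given, under the same
hypotheses. The solution is obtained as a weak-$*$ limit of finite
systems with bounded rates. One comparison principle yields both the
bounds needed for this limit and the uniqueness. Only exponentials of
bounded operators are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Posing the problem}

A basic question of spatial ecology is whether local competition can
keep a reproducing population from forming dense clusters. We consider
it for the model of Bolker and Pacala \cite{BP}. A population is an
element of
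\[
\Gamma=\{\gamma\subset\R^d:\ |\gamma\cap\Lambda|<\infty
\text{ for all bounded }\Lambda\subset\R^d\},
\]
where $|\cdot|$ is cardinality, and a state is a probability measure on
$\Gamma$. The dynamics is specified by
\begin{align}
(LF)(\gamma)={}&\sum_{x\in\gamma}
\bigl[m+E^{-}(x,\gamma\setminus x)\bigr]
\bigl[F(\gamma\setminus x)-F(\gamma)\bigr]\label{L}\\
&+\int_{\R^d}E^{+}(x,\gamma)\bigl[F(\gamma\cup x)-F(\gamma)\bigr]dx,
\nonumber
\end{align}
with $E^{\pm}(x,\gamma)=\sum_{y\in\gamma}a^{\pm}(x-y)$. Here $m\geq0$ is
the intrinsic mortality, $a^{+}$ is the dispersal kernel and $a^{-}$ is
the competition kernel.

An infinite population has infinite total jump rate, so one studies it
through its correlation functions $k^{(n)}_t$, which obey an infinite
chain of linear equations. A state is called sub-Poissonian if
$k^{(n)}\leq C^n$ for some $C$ and all $n$. Without competition this
property is destroyed by the dynamics, see \cite{FKK,KKP}. Kondratiev and
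Kozitsky \cite{KK} proved that it is preserved for all times if the
competition dominates the dispersal in the sense of Assumption \ref{Ass}
below. The largest part of their proof goes into showing that the
solution of the chain is the correlation function of a state.

\subsection{Outline of the result}

We give a new proof of the main results of \cite{KK} (Theorems 3.3 and
3.4 and Corollary 3.5 there), restated in subsection \ref{SSres}. It
consists of three observations.
\begin{itemize}
\item[(i)] The operator of the chain has the form $M-D$, where $D$
preserves positivity and $M$ does not couple $k^{(n)}$ to functions of
higher order. On the first $n$ levels $M$ is bounded and $e^{tM}$
preserves positivity. The stability condition gives an explicit bound
for $e^{tM}$, and this bound implies uniqueness.
\item[(ii)] Forbid the births that would place a particle outside a
ball or raise the number of particles above $N$. The resulting system
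has bounded rates. Its correlation function $q_t$ is nonnegative by
construction and satisfies $\dot q_t\leq Mq_t$. Hence
$q_t\leq e^{tM}k_0$ for all $t$, whatever the ball and $N$.
\item[(iii)] By this bound the finite systems have a weak-$*$ limit
point, which solves the chain. The positivity that characterizes
correlation functions passes to the limit.
\end{itemize}
The only result on point processes that we use without proof is the
classical characterization of correlation functions, Proposition
\ref{Lenard}. Earlier work, and what is taken from it, is discussed in
subsection \ref{SScom}.

\section{Basic Notions}

\subsection{Functions and measures on configurations}

The space $\Gamma$ carries the $\sigma$-field generated by the maps
$\gamma\mapsto|\gamma\cap\Lambda|$, with $\Lambda$ bounded and Borel. Let
$\Gamma_0$ be the set of finite configurations, and put
$\Gamma_\Lambda=\{\eta\in\Gamma_0:\eta\subset\Lambda\}$ and
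$\Gamma^{\leq n}=\{\eta\in\Gamma_0:|\eta|\leq n\}$. The Lebesgue--Poisson
measure $\lambda$ on $\Gamma_0$ is given by
\[
\int G\,d\lambda=G(\emptyset)+\sum_{n\geq1}\frac1{n!}
\int_{(\R^d)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
Relations between functions on $\Gamma_0$ are understood
$\lambda$-almost everywhere. We write
\[
\pair{G}{k}=\int Gk\,d\lambda,\qquad e_C(\eta)=C^{|\eta|}\quad(C>0).
\]
Note that $\lambda(\{\emptyset\})=1$ and
$\int_{\Gamma_\Lambda}e_C\,d\lambda=\exp(C\,{\rm vol}\,\Lambda)$. For
nonnegative or integrable $H$ and $h$, the definition of $\lambda$ gives
the standard rules
\begin{align}
\int\sum_{\eta\subset\gamma}H(\eta,\gamma\setminus\eta)\,\lambda(d\gamma)
&=\iint H(\eta,\xi)\,\lambda(d\eta)\lambda(d\xi),\label{rule}\\
\int\sum_{x\in\xi}h(x,\xi\setminus x)\,\lambda(d\xi)
&=\iint h(x,\xi)\,dx\,\lambda(d\xi).\label{rule1}
\end{align}

Let $B_{\rm bs}$ be the set of bounded measurable functions on
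$\Gamma_0$ that vanish outside $\Gamma_\Lambda\cap\Gamma^{\leq n}$ for
some bounded $\Lambda$ and some $n$. For $G\in B_{\rm bs}$ put
$(KG)(\gamma)=\sum G(\eta)$, the sum being over finite
$\eta\subset\gamma$. A state $\mu$ has \emph{correlation function} $k_\mu$
if
\[
\int_\Gamma KG\,d\mu=\pair{G}{k_\mu},\qquad G\in B_{\rm bs},
\]
and it is \emph{sub-Poissonian} if, in addition, $k_\mu\leq e_C$ for some
$C$. A function $k$ is \emph{positive definite} if $\pair{G}{k}\geq0$ for
all $G\in B_{\rm bs}$ with $KG\geq0$. The following fact goes back to
Lenard \cite{Lenard}; see \cite[Theorems 6.1, 6.2 and Remark 6.3]{Kuna}.

\begin{proposition}\label{Lenard}
Let $k$ be positive definite, $k(\emptyset)=1$, and $0\leq k\leq e_C$ for
some $C$. Then $k$ is the correlation function of exactly one
sub-Poissonian state.
\end{proposition}

Let $\mu$ be sub-Poissonian and $\Lambda$ be bounded and Borel. For
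measurable $A\subset\Gamma_\Lambda\cap\Gamma^{\leq n}$ we have
$\ind_A(\gamma\cap\Lambda)\leq(K\ind_A)(\gamma)$. Hence the law of
$\gamma\cap\Lambda$ has a density $R^\Lambda_\mu\leq k_\mu$ with respect
to $\lambda$. Applying \eqref{rule} to
$\pair{G}{k_\mu}=\pair{KG}{R^\Lambda_\mu}$, for $G$ supported in
$\Gamma_\Lambda$, we get
\begin{equation}\label{dens}
0\leq R^\Lambda_\mu\leq k_\mu,\qquad
k_\mu(\eta)=\int_{\Gamma_\Lambda}R^\Lambda_\mu(\eta\cup\xi)\,\lambda(d\xi),
\quad\eta\in\Gamma_\Lambda .
\end{equation}

\subsection{The function spaces}

For $\alpha\in\R$, let $\K_\alpha$ be the Banach space with norm
$\|k\|_\alpha=\|e^{-\alpha|\cdot|}k\|_{L^\infty(\lambda)}$. The union
$\K_\infty=\bigcup_\alpha\K_\alpha$ carries the locally convex inductive
topology, and $\K^\star_\infty$ is the set of its positive definite
elements. These are the spaces of \cite{KK}.

The proofs take place in the spaces
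$X_n=L^\infty(\Gamma^{\leq n},\lambda)$. Each $X_n$ is the dual of the
separable space $L^1(\Gamma^{\leq n},\lambda)$. Let $X$ be the set of
functions on $\Gamma_0$ whose restriction to $\Gamma^{\leq n}$ lies in
$X_n$ for all $n$. Continuity, derivatives, integrals and weak-$*$ limits
in $X$ are understood in each $X_n$ separately.

\begin{remark}\label{bdd}
A continuous map $[0,T]\ni t\mapsto k_t\in\K_\infty$ is bounded in some
$\K_\alpha$. (This is part of the notion of solution used in \cite{KK},
but it is also automatic.) Indeed, $s_n=\sup_t\|k_t\|_{X_n}$ is finite
for each $n$. If $s_{n_j}^{1/n_j}\to\infty$ along a subsequence, then the
seminorm $\sup_j s_{n_j}^{-1/2}\|\cdot\|_{X_{n_j}}$ is continuous on every
$\K_\alpha$, hence on $\K_\infty$. But it is unbounded on the compact set
$\{k_t:t\leq T\}$, which is impossible.
\end{remark}

\section{The Model and the Statements}

\subsection{The model}

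The kernels $a^\pm$ are nonnegative, even, and belong to
$L^1(\R^d)\cap L^\infty(\R^d)$. Their norms in these two spaces are
denoted by $\langle a^\pm\rangle$ and $\|a^\pm\|$. For $\eta\in\Gamma_0$,
put
\[
E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x),\qquad
E(\eta)=m|\eta|+E^-(\eta).
\]
Throughout the paper we impose the stability condition of \cite{KK}.

\begin{assumption}\label{Ass}
For some $\vartheta>0$ and $b\geq0$,
\begin{equation}\label{stab}
\vartheta E^+(\eta)\leq b|\eta|+E^-(\eta),\qquad\eta\in\Gamma_0 .
\end{equation}
\end{assumption}

\subsection{The results}\label{SSres}

\subsubsection{The operators}

The chain of equations that corresponds to \eqref{L} is
\begin{equation}\label{chain}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0,
\end{equation}
see \cite[subsection 3.2]{KK}. We group the terms of $L^\Delta$ as
\[
L^\Delta=M-D,\qquad M=-E+P,
\]
where $E$ acts by multiplication and
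\begin{align*}
(Pk)(\eta)&=\sum_{x\in\eta}\Bigl[E^+(x,\eta\setminus x)k(\eta\setminus x)
+\int a^+(x-y)\,k((\eta\setminus x)\cup y)\,dy\Bigr],\\
(Dk)(\eta)&=\int E^-(y,\eta)\,k(\eta\cup y)\,dy .
\end{align*}
In the notation of \cite{KK}, $P=A_2^\Delta+B_2^\Delta$ and
$D=-B_1^\Delta$. The operators $E$, $P$ and $D$ are positive, that is,
they map nonnegative functions to nonnegative ones. Moreover,
\begin{equation}\label{PD}
Pe_C=\bigl(C^{-1}E^++\ap|\cdot|\bigr)e_C,\qquad
De_C=C\am|\cdot|\,e_C .
\end{equation}
Since $E^\pm(\eta)\leq\|a^\pm\||\eta|^2$, it follows that
$(E+P+D)e_C\leq{\rm const}\cdot|\cdot|^2e_C$, with a constant depending on
$C$. Therefore $L^\Delta$ is bounded from $X_{n+1}$ to $X_n$, and from
$\K_\alpha$ to $\K_{\alpha'}$ whenever $\alpha<\alpha'$.

By \eqref{rule1}, for $G\in B_{\rm bs}$ and $k\in X$ we have
\begin{equation}\label{dual}
\pair{G}{L^\Delta k}=\pair{\widehat LG}{k},
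\end{equation}
where
\begin{align*}
(\widehat LG)(\eta)={}&-E(\eta)G(\eta)+\int E^+(y,\eta)G(\eta\cup y)\,dy\\
&+\sum_{x\in\eta}\Bigl[\int a^+(x-y)G((\eta\setminus x)\cup y)\,dy
-E^-(x,\eta\setminus x)G(\eta\setminus x)\Bigr].
\end{align*}
If $G$ vanishes outside $\Gamma^{\leq n}$, then $\widehat LG$ vanishes
outside $\Gamma^{\leq n+1}$. It is integrable, because
$\int|\widehat LG|\,d\lambda\leq\pair{|G|}{(E+P+D)e_1}<\infty$.

\subsubsection{The statements}

\begin{definition}
A \emph{solution} of \eqref{chain} on $[0,T)$, $T\leq\infty$, is a
continuously differentiable map $[0,T)\to\K_\infty$ that satisfies
\eqref{chain}. It is a solution \emph{in $\K_\alpha$} if it is
continuously differentiable as a map into $\K_\alpha$; in this case both
$k_t$ and $L^\Delta k_t$ lie in $\K_\alpha$.
\end{definition}

\begin{theorem}\label{T1}
Let Assumption \ref{Ass} hold, let $\mu_0$ be any sub-Poissonian state,
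and let $k_0=k_{\mu_0}$. Then \eqref{chain} has exactly one solution on
$[0,\infty)$. For every $t\geq0$, this solution satisfies
$k_t\in\K^\star_\infty$ and $k_t(\emptyset)=1$, and $k_t$ is the
correlation function of a unique sub-Poissonian state $\mu_t$.
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $k_0\in\K_{\alpha_0}$. The
following bounds hold for all $t\geq0$.
\begin{itemize}
\item[(i)] Let $\ap>0$ and $m\leq\ap$. For each $\delta<m$, and also for
$\delta=m$ if $b=0$, there is $C_\delta\geq e^{\alpha_0}$ such that
\[
k_t(\eta)\leq C_\delta^{|\eta|}\exp\bigl[(\ap-\delta)|\eta|t\bigr].
\]
\item[(ii)] Let $m>\ap>0$. For each $\varepsilon\in(0,m-\ap)$ there is
$C_\varepsilon\geq e^{\alpha_0}$ such that
\[
k_t(\eta)\leq C_\varepsilon^{|\eta|}e^{-\varepsilon t},\qquad
\eta\neq\emptyset.
\]
\item[(iii)] If $\ap=0$, then $k_t(\eta)\leq k_0(\eta)e^{-tE(\eta)}$.
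\end{itemize}
If $m=0$ and $a^-=\vartheta a^+$, then $\vartheta^{-|\eta|}$ is a
stationary solution.
\end{theorem}

\begin{corollary}\label{Cor}
The constants in Theorem \ref{T2} can be chosen so that the following
holds. In case {\rm(i)}, for each $T>0$, $k_t$ is a solution on $[0,T)$ in
$\K_\alpha$ with $\alpha=\log C_\delta+(\ap-\delta)T$. In the other cases
it is a solution on $[0,\infty)$ in $\K_\alpha$, with
$\alpha=\log C_\varepsilon$ in case {\rm(ii)} and any $\alpha>\alpha_0$ in
case {\rm(iii)}.
\end{corollary}

\subsection{Comments and comparison}\label{SScom}

\subsubsection{On earlier work}

The chain \eqref{chain} was solved in \cite{FKK} for large mortality, and
in \cite{FKKK} on a bounded time interval, in both cases for
$a^-\geq\vartheta a^+$. The statements above are due to Kondratiev and
Kozitsky \cite{KK}, who also verified \eqref{stab} for Gaussian kernels
and for dispersal of finite range. The later papers \cite{KK2,KK3} treat
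further kernels and rely on \cite{KK} for the construction of the
evolution. Friesen \cite{Friesen} developed the method of scales of
Banach spaces abstractly, with an application to this model that also
covers uniqueness for the Fokker--Planck equation.

\subsubsection{Comparison of the proofs}

In \cite{KK}, a solution is first built for short times, as a
perturbation series around the sun-dual of a substochastic semigroup
obtained from \cite{TV}. To continue it one has to know that it is
nonnegative, which is deduced from its positive definiteness. For the
latter, an auxiliary model is solved in three families of Banach spaces.
These solutions are identified with one another and with the evolution of
finite systems from \cite{Koz}. Three cut-offs are then removed with the
help of a predual evolution.

Here the order is reversed. The global bound is proved for the finite
systems, where positivity is automatic, and the solution is defined as
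their limit. Nothing then has to be identified or continued. All terms of
size $|\eta|^2$ are kept inside the triangular operator $M$, so no
unbounded generators occur. The finite systems need not be consistent with
one another, which avoids the obstacle to infinite-volume limits pointed
out, for a related model, in \cite[Introduction]{KT}.

\subsubsection{On the origin of the ingredients}

The idea of dropping $D$ and comparing with exponential functions is taken
from \cite[subsections 4.3 and 4.4]{KK}, where it is applied after
positive definiteness has been established. The truncated initial density
in Section \ref{S5} is that of \cite[subsection 5.3]{KK}; see also
\cite{Berns}. The use of a triangular structure is familiar from the
contact model \cite{KKP}, and the iteration in Lemma \ref{uniq} is the
usual Ovsyannikov argument. Passing to infinite volume by uniform bounds
on correlation functions and compactness is classical in equilibrium
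statistical mechanics \cite{Ruelle}.

\section{Evolution of the Correlation Functions}

In this section we prove the statements of subsection \ref{SSres}, using
Lemma \ref{approx} on finite systems. That lemma is proved in Section
\ref{S5}.

\subsection{The comparison principle}

The value $(Mk)(\eta)$ involves $k$ only on configurations with at most
$|\eta|$ points. Hence $M$ is a bounded operator on each $X_n$ and
commutes with the restrictions $X_{n+1}\to X_n$. The exponential series
therefore defines $e^{tM}$ on each $X_n$, and thereby on $X$. For every
continuously differentiable map $t\mapsto u_t\in X$, Duhamel's formula
reads
\begin{equation}\label{Duh}
u_t=e^{tM}u_0+\int_0^te^{(t-s)M}(\dot u_s-Mu_s)\,ds .
\end{equation}

Let $C\geq1/\vartheta$. By \eqref{stab} we have
$C^{-1}E^+\leq E^-+b|\cdot|/(\vartheta C)$, and so \eqref{PD} gives
\begin{equation}\label{key}
Me_C\leq\omega_C|\cdot|\,e_C,\qquad
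\omega_C:=\ap-m+\frac{b}{\vartheta C}.
\end{equation}
This is the only place where Assumption \ref{Ass} is used. Note that
$\omega_C$ is nonincreasing in $C$ and that $\omega_C\leq\ap+b$.

\begin{lemma}\label{comp}
For $t\geq0$, the operator $e^{tM}$ is positive on each $X_n$. Moreover:
\begin{itemize}
\item[(i)] if $\dot u_s\leq Mu_s$ for all $s$, then $u_t\leq e^{tM}u_0$,
and the same holds with both inequalities reversed;
\item[(ii)] if $C\geq1/\vartheta$ and $\omega\geq\max\{0,\omega_C\}$, then
$e^{tM}e_C\leq e_{Ce^{\omega t}}$.
\end{itemize}
\end{lemma}

\begin{proof}
With $c=\|E\|_{X_n}$, the operator $M+c$ is positive on $X_n$. Hence so is
$e^{tM}=e^{-ct}e^{t(M+c)}$, and (i) follows from \eqref{Duh}. For (ii),
put $r_t=e_{Ce^{\omega t}}$. Since $Ce^{\omega t}\geq C$, \eqref{key}
gives $Mr_t\leq\omega|\cdot|r_t=\dot r_t$, and (i) applies.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{uniq}
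Two solutions of \eqref{chain} with the same $k_0$ coincide on their
common interval of definition.
\end{lemma}

\begin{proof}
Let $v_t$ be their difference on a compact interval $[0,T]$. By Remark
\ref{bdd}, after multiplying $v$ by a constant we may assume that
$|v_t|\leq e_C$ on $[0,T]$, with some $C\geq1/\vartheta$. Put
\[
h_n(t)=\|v_t/e_C\|_{X_n}\leq1,\qquad c=C\am,\qquad\omega=\ap+b .
\]
By \eqref{Duh}, $v_t=-\int_0^te^{(t-s)M}Dv_s\,ds$. By \eqref{PD},
$|Dv_s|\leq cn\,h_{n+1}(s)\,e_C$ on $\Gamma^{\leq n}$. Lemma \ref{comp}
now gives
\[
h_n(t)\leq cn\int_0^te^{\omega n(t-s)}h_{n+1}(s)\,ds .
\]
By induction on $j\geq0$ we obtain, for all $n\geq1$,
\[
h_n(t)\leq\binom{n+j-1}{j}(ct)^je^{\omega(n+j)t}
\leq(2e^{\omega t})^n\,(2cte^{\omega t})^j .
\]
Choose $\tau>0$ with $2c\tau e^{\omega\tau}<1$ and let $j\to\infty$. Then
$v_t=0$ for $t\leq\min\{\tau,T\}$. The number $\tau$ depends only on $C$
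and the model, so finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

Fix $C\geq\max\{1,1/\vartheta\}$ with $k_0\leq e_C$, and put
$C_t=Ce^{(\ap+b)t}$. By Lemma \ref{comp},
\begin{equation}\label{Ct}
e^{tM}k_0\leq e_{C_t},\qquad t\geq0 .
\end{equation}

\begin{lemma}[Approximation Lemma]\label{approx}
There are continuously differentiable maps
$[0,\infty)\ni t\mapsto q^N_t\in X$, $N\in\mathbb N$, such that, for all
$t\geq0$:
\begin{itemize}
\item[(i)] $q^N_t$ is positive definite;
\item[(ii)] $\dot q^N_t=L^\Delta q^N_t-\rho^N_t$, where
$0\leq\rho^N_t\leq Pq^N_t$;
\item[(iii)] $0\leq q^N_t\leq e^{tM}k_0$;
\item[(iv)] for each $G\in B_{\rm bs}$, we have
$\pair{G}{q^N_0}\to\pair{G}{k_0}$ and $\pair{G}{\rho^N_t}\to0$ as
$N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
By (ii), (iii) and \eqref{Ct}, for $t\leq T$ we have
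\[
0\leq q^N_t\leq e_{C_T},\qquad 0\leq\rho^N_t\leq Pe_{C_T},\qquad
|\dot q^N_t|\leq(E+P+D)e_{C_T}.
\]
Thus, in each $X_n$, the maps $t\mapsto q^N_t$ are bounded and Lipschitz
on $[0,T]$, uniformly in $N$. Closed balls of $X_n$ are weak-$*$
sequentially compact. A diagonal argument gives a subsequence along which
$q^N_t$ converges weak-$*$ in every $X_n$ for every rational $t$. By the
Lipschitz bound it then converges for every $t\geq0$, and the limit $k_t$
is locally Lipschitz in each $X_n$. By (iv), its value at $t=0$ is indeed
$k_0$. Properties (i) and (iii) pass to weak-$*$ limits. Hence $k_t$ is
positive definite and
\begin{equation}\label{main}
0\leq k_t\leq e^{tM}k_0\leq e_{C_t}.
\end{equation}

For $G\in B_{\rm bs}$, property (ii) and \eqref{dual} give
\[
\pair{G}{q^N_t}=\pair{G}{q^N_0}
+\int_0^t\bigl[\pair{\widehat LG}{q^N_s}-\pair{G}{\rho^N_s}\bigr]ds .
\]
We pass to the limit, using (iv) and dominated convergence, and apply
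\eqref{dual} again. Since $G$ is arbitrary, the result is
\begin{equation}\label{integral}
k_t=k_0+\int_0^tL^\Delta k_s\,ds\qquad\text{in }X .
\end{equation}

Suppose that $k_t$ is bounded in $\K_\alpha$ on $[0,T]$, and let
$\alpha<\alpha''<\alpha'$. Then $L^\Delta k_t$ is bounded in
$\K_{\alpha''}$, so $k_t$ is Lipschitz in $\K_{\alpha''}$ by
\eqref{integral}. Hence $L^\Delta k_t$ is continuous in $\K_{\alpha'}$, and
\eqref{integral} shows that $k_t$ is continuously differentiable there. In
short, on $[0,T]$,
\begin{equation}\label{reg}
k_t\text{ bounded in }\K_\alpha\quad\Longrightarrow\quad
k_t\text{ is a solution in }\K_{\alpha'}\text{ for all }\alpha'>\alpha .
\end{equation}
By \eqref{main} this applies for every $T$, with $\alpha=\log C_T$. So
$k_t$ is a solution on $[0,\infty)$, and it is unique by Lemma \ref{uniq}.
Finally, $(L^\Delta k)(\emptyset)=0$ for every $k$, whence
$k_t(\emptyset)=1$. Proposition \ref{Lenard} provides the state $\mu_t$.
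\end{proof}

\subsection{The proof of Theorem \ref{T2} and Corollary \ref{Cor}}

Take $C\geq\max\{1/\vartheta,e^{\alpha_0}\}$ with $k_0\leq e_C$. By
\eqref{main}, $k_t\leq e^{tM}k_0\leq e^{tM}e_C$. We are free to increase
$C$.

\subsubsection{Case {\rm(i)}}
Take $C$ so large that $b/(\vartheta C)\leq m-\delta$. Then
$\omega=\ap-\delta$ satisfies $\omega\geq\max\{0,\omega_C\}$, and Lemma
\ref{comp}(ii) gives the bound with any $C_\delta\geq C$.

\subsubsection{Case {\rm(ii)}}
Take $C$ so large that $\omega_C\leq-\varepsilon$. Put $r_t(\emptyset)=1$
and $r_t(\eta)=e^{-\varepsilon t}C^{|\eta|}$ for $\eta\neq\emptyset$. The
function $Mu$ does not depend on the value $u(\emptyset)$, because
$E(\emptyset)=E^+(x,\emptyset)=0$. Hence, by \eqref{key},
\[
Mr_t=e^{-\varepsilon t}Me_C
\leq-\varepsilon|\cdot|\,e^{-\varepsilon t}e_C\leq\dot r_t .
\]
Lemma \ref{comp}(i) gives $e^{tM}e_C\leq r_t$, which is the bound with any
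$C_\varepsilon\geq C$.

\subsubsection{The remaining claims}
If $\ap=0$, then $M=-E$, and claim (iii) is contained in \eqref{main}. If
$m=0$ and $a^-=\vartheta a^+$, then \eqref{PD} gives
\[
L^\Delta e_{1/\vartheta}=\bigl(-E^-+\vartheta E^+
+\ap|\cdot|-\vartheta^{-1}\am|\cdot|\bigr)e_{1/\vartheta}=0 .
\]
Corollary \ref{Cor} follows from these bounds and \eqref{reg} if one takes
$C_\delta=2C$ in case (i) and $C_\varepsilon=2C$ in case (ii). \qed

\section{The Proof of the Approximation Lemma}\label{S5}

\subsection{The finite system}

Fix $N$; we omit it from the notation. Let $\Lambda$ be the ball of volume
$\sqrt N$ centered at the origin, and put
$\Omega=\Gamma_\Lambda\cap\Gamma^{\leq N}$. Then $\lambda(\Omega)<\infty$,
and subsets of elements of $\Omega$ belong to $\Omega$. Let $Y$ be the
Banach space of those functions in $L^\infty(\Gamma_0,\lambda)$ that
vanish outside $\Omega$.

We modify \eqref{L} by forbidding the births that lead out of $\Omega$.
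For a density $R\in Y$, the net flow from $\gamma$ to $\gamma\cup x$ is
then
\[
J_R(x,\gamma)=\ind_\Omega(\gamma\cup x)E^+(x,\gamma)R(\gamma)
-\bigl[m+E^-(x,\gamma)\bigr]R(\gamma\cup x),
\]
and the Fokker--Planck operator is
\[
(L^\dagger R)(\gamma)=\sum_{x\in\gamma}J_R(x,\gamma\setminus x)
-\int J_R(x,\gamma)\,dx .
\]
The function $J_R$ vanishes unless $\gamma\cup x\in\Omega$, and it is
bounded by a constant times $\|R\|_Y$. Hence $L^\dagger$ is a bounded
operator on $Y$, and all integrals below converge absolutely. The terms of
$L^\dagger R$ that carry a minus sign add up to
\[
-\Bigl[E(\gamma)+\int\ind_\Omega(\gamma\cup x)E^+(x,\gamma)\,dx\Bigr]
R(\gamma),
\]
and the bracket is bounded on $\Omega$. So $L^\dagger+c$ is positive for
large $c$, and therefore $e^{tL^\dagger}$ is positive for $t\geq0$. With
$R^\Lambda_{\mu_0}$ as in \eqref{dens}, define
\[
R_t=e^{tL^\dagger}\bigl(\ind_\Omega R^\Lambda_{\mu_0}\bigr),\qquad
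q_t(\eta)=\int R_t(\eta\cup\xi)\,\lambda(d\xi).
\]
The map $R_t\mapsto q_t$ is a bounded operator on $Y$, so $q_t$ is
continuously differentiable in $Y$, hence in $X$. Since $R_t\geq0$ and
$\lambda(\{\emptyset\})=1$, and by \eqref{dens}, we have
\begin{equation}\label{Rq}
0\leq R_t\leq q_t,\qquad q_0\leq k_0 .
\end{equation}
If $G\in B_{\rm bs}$ and $KG\geq0$, then
$\pair{G}{q_t}=\pair{KG}{R_t}\geq0$ by \eqref{rule}. This proves claim
(i).

\subsection{Its correlation functions}

Integrate $(L^\dagger R_t)(\eta\cup\xi)$ over $\xi$, and split the sum
over $x\in\eta\cup\xi$ into the sums over $x\in\eta$ and $x\in\xi$. By
\eqref{rule1}, the second sum cancels the integral over $x$. What remains
is
\begin{equation}\label{flow}
\dot q_t(\eta)=\sum_{x\in\eta}\int
J_{R_t}\bigl(x,(\eta\setminus x)\cup\xi\bigr)\,\lambda(d\xi).
\end{equation}
The rates $E^\pm(x,\cdot)$ are additive. So, for $x\in\eta$ and for
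$\zeta=\eta$ or $\zeta=\eta\setminus x$, \eqref{rule1} gives
\begin{multline*}
\int E^\pm\bigl(x,(\eta\setminus x)\cup\xi\bigr)R_t(\zeta\cup\xi)\,
\lambda(d\xi)\\
=E^\pm(x,\eta\setminus x)\,q_t(\zeta)
+\int a^\pm(x-y)\,q_t(\zeta\cup y)\,dy .
\end{multline*}
With $\zeta=\eta$ and the sign $-$, this shows that the death terms in
\eqref{flow} add up to $-(E+D)q_t$. With $\zeta=\eta\setminus x$ and the
sign $+$, it shows that the birth terms would add up to $Pq_t$ if the
factor $\ind_\Omega$ were absent. Thus $\dot q_t=L^\Delta q_t-\rho_t$,
where
\begin{equation}\label{rho}
\rho_t(\eta)=\sum_{x\in\eta}\int\bigl[1-\ind_\Omega(\eta\cup\xi)\bigr]
E^+\bigl(x,(\eta\setminus x)\cup\xi\bigr)
R_t\bigl((\eta\setminus x)\cup\xi\bigr)\,\lambda(d\xi),
\end{equation}
and $0\leq\rho_t\leq Pq_t$. This is claim (ii).

Since $q_t\geq0$, we obtain $\dot q_t=Mq_t-Dq_t-\rho_t\leq Mq_t$. Lemma
\ref{comp} and \eqref{Rq} give $q_t\leq e^{tM}q_0\leq e^{tM}k_0$, which is
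claim (iii).

\subsection{Removing the cut-off}

Fix $t\geq0$. By \eqref{dens}, \eqref{Rq}, claim (iii) and \eqref{Ct},
both $R^\Lambda_{\mu_0}$ and $R_t$ are bounded by $e_{C_t}$, where
$C_t\geq1$. Since $\ind_{\{j>N\}}\leq2^{j-N}$, we have
\[
\epsilon_N(\eta):=\int_{\Gamma_\Lambda}\ind_{\{|\eta|+|\xi|>N\}}\,
C_t^{|\eta|+|\xi|}\,\lambda(d\xi)
\leq2^{-N}(2C_t)^{|\eta|}\exp\bigl(2C_t\sqrt N\bigr).
\]
Let $\eta\subset\Lambda$. By \eqref{dens} and the choice of $R_0$,
\[
0\leq k_0(\eta)-q_0(\eta)\leq\epsilon_N(\eta).
\]
The integrand in \eqref{rho} vanishes unless
$(\eta\setminus x)\cup\xi\in\Omega$ and $\eta\cup\xi\notin\Omega$. In that
case $\xi\subset\Lambda$, $|\eta|+|\xi|=N+1$, and the factor $E^+$ is at
most $N\|a^+\|$. Hence
\[
0\leq\rho_t(\eta)\leq|\eta|\,N\|a^+\|\,\epsilon_N(\eta).
\]
Both bounds tend to zero as $N\to\infty$, uniformly on each
$\Gamma^{\leq n}$. A given $G\in B_{\rm bs}$ is integrable and, for large
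$N$, vanishes outside $\Gamma_\Lambda\cap\Gamma^{\leq n}$ with $n$
independent of $N$. This yields claim (iv) and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Berns} C. Berns, Yu. Kondratiev, Yu. Kozitsky and O. Kutoviy,
Kawasaki dynamics in continuum: micro- and mesoscopic descriptions,
\emph{J. Dynam. Differential Equations} \textbf{25} (2013), 1027--1056.

\bibitem{BP} B. Bolker and S. W. Pacala, Using moment equations to
understand stochastically driven spatial pattern formation in ecological
systems, \emph{Theor. Popul. Biol.} \textbf{52} (1997), 179--197.

\bibitem{FKKK} D. Finkelshtein, Yu. Kondratiev, Yu. Kozitsky and
O. Kutoviy, The statistical dynamics of a spatial logistic model and the
related kinetic equation, \emph{Math. Models Methods Appl. Sci.}
\textbf{25} (2015), 343--370.

\bibitem{FKK} D. Finkelshtein, Yu. Kondratiev and O. Kutoviy, Individual
based model with competition in spatial ecology, \emph{SIAM J. Math.
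Anal.} \textbf{41} (2009), 297--317.

\bibitem{Friesen} M. Friesen, Linear evolution equations in scales of
Banach spaces, arXiv:1608.03138.

\bibitem{KK} Yu. Kondratiev and Yu. Kozitsky, The microscopic dynamics of
a spatial ecological model, arXiv:1507.07517 (our numbering refers to this
text). Published as: The evolution of states in a spatial population
model, \emph{J. Dynam. Differential Equations} \textbf{30} (2018),
135--173.

\bibitem{KK2} Yu. Kondratiev and Yu. Kozitsky, Self-regulation in the
Bolker--Pacala model, arXiv:1702.04505.

\bibitem{KK3} Yu. Kondratiev and Yu. Kozitsky, Self-regulation in
continuum population models, arXiv:1702.02920.

\bibitem{Kuna} Yu. Kondratiev and T. Kuna, Harmonic analysis on
configuration space. I. General theory, \emph{Infin. Dimens. Anal. Quantum
Probab. Relat. Top.} \textbf{5} (2002), 201--233.

\bibitem{KKP} Yu. Kondratiev, O. Kutoviy and S. Pirogov, Correlation
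functions and invariant measures in continuous contact model, \emph{Infin.
Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{11} (2008), 231--258.

\bibitem{Koz} Yu. Kozitsky, Dynamics of spatial logistic model: finite
systems, arXiv:1408.4014.

\bibitem{KT} Yu. Kozitsky and A. Tana\'s, Evolution of states of an
infinite fission-death system, arXiv:1804.01556.

\bibitem{Lenard} A. Lenard, States of classical statistical mechanical
systems of infinitely many particles. II. Characterization of correlation
measures, \emph{Arch. Rational Mech. Anal.} \textbf{59} (1975), 241--256.

\bibitem{Ruelle} D. Ruelle, Superstable interactions in classical
statistical mechanics, \emph{Comm. Math. Phys.} \textbf{18} (1970),
127--159.

\bibitem{TV} H. R. Thieme and J. Voigt, Stochastic semigroups: their
construction by perturbation and approximation, in \emph{Positivity
IV---Theory and Applications}, Tech. Univ. Dresden, 2006, 135--146.

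\end{thebibliography}

\end{document}
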